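\documentclass[fleqn,12pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{First-best liabilities for cascading disruptions: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Firms along a chain invest to lower their risk of failure, and the first to fail brings down all who follow.
Gudmundsson, Hougaard, and Sethuraman characterize the ways of sharing the resulting losses that induce efficient investments.
We give a shorter, self-contained proof.
Agents and planner solve the same one-variable problem, whose solution is a strictly increasing function of the amount at stake.
This one fact yields the uniqueness of equilibrium, the positivity of efficient investments, and both directions of the characterization.
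Short proofs of the authors' two other theorems follow.
We never assume that efficient investments are unique, and we show by example that they need not be.
\end{abstract}
\end{frontmatter}

\section{Introduction} \label{SECT:intro}

Production often runs in stages, each of which relies on the one before.
A firm that misses a delivery then harms not only its customer but everyone further down the line.
Precautions are costly and hard to monitor, so firms take them to the extent that they expect to pay for a breakdown.
The rule for dividing losses therefore determines how reliable the chain will be.

\citet{GHS2024}, henceforth GHS, study this problem for agents who invest simultaneously in their own probability of success.
Their main result (their Theorem~1) identifies all rules under which investments are efficient.
The first agent to fail must pay exactly the losses that her success would have averted in expectation, given efficient investments by the others.
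How the remainder is split among later agents does not matter for incentives.

The proof in GHS has three parts.
One proposition shows that each rule induces a unique equilibrium.
A second treats the planner's problem, with a perturbation argument to show that efficient investments are positive and an appeal to concavity to claim that they are unique.
The theorem is then obtained by matching the partial derivatives of individual and total costs.

We replace the three parts by one argument.
As a function of her own investment $t$, an agent's cost is $t - a\,p(t)$ plus a constant, where $p(t)$ is her probability of success and $a$ is what she has at stake.
The total cost has the same form with a different stake.
The minimizer is strictly increasing in the stake (Lemma~\ref{LE:response}), so agent and planner choose alike precisely when their stakes agree.
The economics, that private and social incentives must coincide, is that of GHS.
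What we save is the separate analysis of the game and of the planner's problem.
The whole proof consists of a three-line calculus lemma and two short paragraphs, and it invokes no result of GHS.

The same viewpoint shortens their two other theorems.
Theorem~\ref{TH:cross}, on the rule that aligns all agents' interests, reduces to a one-step recursion.
Theorem~\ref{TH:loss}, on the unbounded inefficiency of making the disruptor pay everything, holds for a single explicit technology, whereas GHS tailor a technology to each bound.
Finally, we show that the uniqueness claim in Proposition~3 of GHS is incorrect.
We therefore state the theorems for an arbitrary efficient profile.
Whenever that profile is unique, these are the statements of GHS.

\medskip \noindent \emph{Related literature.}
The model and the three theorems are due to GHS.%
\footnote{All numbering and all comments refer to the 2024 arXiv version.
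We have not seen the full text of the journal version \citep{GHS2025}, which according to \citet{GHMR2026} covers trees; compare Subsection~\ref{SUB:networks}.}
We also take from them the idea of solving the game from the front of the chain and, in Theorem~\ref{TH:loss}, that of placing a large loss at its end.
They build on the axiomatic study of sequential losses by \citet{GHK2024}.
More recently, \citet{GHMR2026} examine liability rules when agents choose the path along which a shock travels.

The tools that we use are classical.
That a system's performance is affine in the reliability of each component is the pivotal decomposition of reliability theory, and the planner's stake is a loss-weighted version of the importance measure of \citet{Birnbaum1969}.
Charging agents their effect on total cost goes back to \citet{Clarke1971} and \citet{Groves1973}, a parallel that GHS point out.
On efficiency under budget balance, see \citet{Holmstrom1982} and, for partners who act in sequence, \citet{Strausz1999}.
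In the law and economics of multiple injurers, \citet{LandoSchweizer2021} show that liability rules can admit inefficient equilibria, which is why uniqueness of equilibrium is a substantive part of the result.

\medskip \noindent \emph{Outline.}
Section~\ref{SECT:model} sets up the model.
Section~\ref{SECT:game} defines the game, solves the one-variable problem (Lemma~\ref{LE:response}), and proves the characterization (Theorem~\ref{TH:main}), followed by Theorems~\ref{TH:cross} and~\ref{TH:loss}.
Section~\ref{SECT:conclusion} contains the example with many efficient profiles and an extension to networks.

\section{Preliminaries} \label{SECT:model}

We recall the setting of GHS.

\subsection{Model}

The \textbf{agents} $N = \{1, \dots, n\}$ form a chain.
Each agent $i$ picks an investment $x_i \geq 0$, and $x = (x_1, \dots, x_n)$ is the \textbf{profile}.
Provided that all earlier agents succeed, $i$ succeeds with probability $p_i(x_i)$.
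The \textbf{technology} $p_i \colon \mathbb{R}_{\geq 0} \to [0,1]$ is continuous, strictly increasing, strictly concave, and differentiable on $\mathbb{R}_{>0}$, with $p_i(0) = 0$ and $p_i'(t) \to \infty$ as $t \to 0$.
For $1 \leq i \leq n+1$, the probability that everyone before $i$ succeeds is
\[
    P_i(x) = \prod_{j < i} p_j(x_j),
\]
so $P_1(x) = 1$.
The first agent to fail is the \textbf{disruptor}.
If this is agent $i$, then the \textbf{losses} $\ell_i, \dots, \ell_n$ are all incurred, where each $\ell_k > 0$.
The pair $\langle \ell, p \rangle$ is called a \textbf{problem}.

\subsection{Solutions}

A \textbf{solution} $\phi$ specifies the amount $\phi(i,j) \geq 0$ that agent $j$ pays when $i$ is the disruptor.
Agents who succeeded pay nothing, so $\phi(i,j) = 0$ for $j < i$, and payments are \emph{balanced}, so $\sum_{j \geq i} \phi(i,j) = \sum_{j \geq i} \ell_j$.
The liability $\phi(i,i)$ is \emph{direct}, whereas $\phi(i,j)$ with $j > i$ is \emph{indirect}.
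For example, the \emph{disruptor-pays} solution $\widehat\phi$ has $\widehat\phi(i,i) = \sum_{j \geq i} \ell_j$ and no indirect liabilities.

\section{Strategic investments} \label{SECT:game}

\subsection{The game}

Given a solution $\phi$, agents invest simultaneously, and agent $k$ minimizes her expected cost
\begin{equation} \label{EQ:own}
    C_k(x; \phi) = x_k + \sum_{j \leq k} P_j(x) \big( 1 - p_j(x_j) \big) \phi(j,k).
\end{equation}
The solution \textbf{implements} $x$ if $x$ is the unique Nash equilibrium of this game.
The loss $\ell_k$ is avoided only when agents $1, \dots, k$ all succeed, so the \textbf{total cost} is
\begin{equation} \label{EQ:total}
    \mathbb{C}(x) = \sum_k x_k + \sum_k \big( 1 - P_{k+1}(x) \big) \ell_k.
\end{equation}
A profile is \textbf{efficient} if it minimizes $\mathbb{C}$.
Such a profile exists because $\mathbb{C}$ is continuous and $\mathbb{C}(x) \geq \sum_k x_k$.

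\subsection{Responding to a stake}

Consider an agent in isolation who loses the amount $a$, her \emph{stake}, if she fails.
Lemma~\ref{LE:response} says that her investment reveals her stake.

\begin{lemma} \label{LE:response}
For each $a \geq 0$, the function $t \mapsto t - a\,p_i(t)$ has a unique minimizer $b_i(a)$ on $\mathbb{R}_{\geq 0}$.
Moreover, $b_i(0) = 0$ and $b_i$ is strictly increasing.
\end{lemma}

\begin{proof}
The case $a = 0$ is clear.
For $a > 0$, the function is strictly convex, decreases near zero, and tends to infinity.
Hence, its minimizer is unique, positive, and given by $p_i'(t) = 1/a$.
As $p_i'$ is strictly decreasing, a larger $a$ gives a larger $t$.
\end{proof}

\subsection{First-best implementation}

Once the chain has reached agent $i$, her success averts the expected loss
\[
    D_i(x) = \ell_i + \sum_{k > i} \ell_k \prod_{i < j \leq k} p_j(x_j).
\]
Theorem~\ref{TH:main}, which is Theorem~1 of GHS, says that this must be her direct liability.

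\begin{theorem} \label{TH:main}
Let $x^*$ be an efficient profile.
A solution $\phi$ implements $x^*$ if and only if $\phi(i,i) = D_i(x^*)$ for every agent~$i$.
\end{theorem}

\begin{proof}
Up to terms that do not involve $x_i$, the costs \eqref{EQ:own} and \eqref{EQ:total} of agent $i$ and of the system are, respectively,
\[
    x_i - P_i(x) \phi(i,i) \cdot p_i(x_i)
    \qquad \text{and} \qquad
    x_i - P_i(x) D_i(x) \cdot p_i(x_i),
\]
and neither $P_i(x)$ nor $D_i(x)$ involves $x_i$.
By Lemma~\ref{LE:response}, the equilibria are therefore exactly the profiles $x$ with
\begin{equation} \label{EQ:nash}
    x_i = b_i \big( P_i(x) \phi(i,i) \big) \quad \text{for all } i,
\end{equation}
whereas efficiency gives
\begin{equation} \label{EQ:eff}
    x^*_i = b_i \big( P_i(x^*) D_i(x^*) \big) \quad \text{for all } i.
\end{equation}

As $P_i(x)$ depends only on $x_1, \dots, x_{i-1}$, \eqref{EQ:nash} is a recursion and has exactly one solution.
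By \eqref{EQ:eff} and the injectivity of $b_i$, that solution is $x^*$ if and only if $P_i(x^*) \phi(i,i) = P_i(x^*) D_i(x^*)$ for all~$i$.
The factor $P_i(x^*)$ cancels because it is positive.
Indeed, $P_1(x^*) = 1$, and if $P_i(x^*) > 0$, then \eqref{EQ:eff} and $D_i(x^*) \geq \ell_i > 0$ give $x^*_i > 0$, so $P_{i+1}(x^*) > 0$.
\end{proof}

\begin{remark}[By-products] \label{REM:by}
The proof shows that efficient investments are positive and that every solution has a unique equilibrium.
Moreover, once the agents before $i$ are confined to their values in \eqref{EQ:nash}, the value for $i$ strictly dominates her other investments.
The game is thus dominance solvable, and mixed strategies add no equilibria.
Finally, $p_j < 1$ everywhere, so $D_i(x^*) < \sum_{k \geq i} \ell_k$ for $i < n$.
By balance, a solution that implements $x^*$ must then assign some indirect liability whenever the disruptor is not last.
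\hfill \textit{End of remark}
\end{remark}

\subsection{Internalizing externalities}

Fix an efficient profile $x^*$ and write $q_i = p_i(x^*_i)$ and $d_i = D_i(x^*)$.
GHS single out the following choice of indirect liabilities.%
\footnote{Their Definition~3 prints the indirect liability with the index $i$ in place of $j$.
We state the version used in their proof of Theorem~2.}

\begin{definition}[Solution $\phi^*$]
Set $\phi^*(j,j) = d_j$ for each agent $j$ and $\phi^*(i,j) = (1 - q_j) d_j$ for $i < j$.
\end{definition}

To check balance, note that $d_i = \ell_i + q_{i+1} d_{i+1}$ for $i < n$, that is, $d_i + (1 - q_{i+1}) d_{i+1} = \ell_i + d_{i+1}$.
Total payments are thus larger by $\ell_i$ when the disruptor is $i$ rather than $i+1$, and they equal $\ell_n$ when it is~$n$.
Hence, $\phi^*$ is a solution, and it implements $x^*$ by Theorem~\ref{TH:main}.
Theorem~\ref{TH:cross}, which is Theorem~2 of GHS, says that only under $\phi^*$ does no agent gain at the margin from changing anyone's investment.

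\begin{theorem} \label{TH:cross}
The solution $\phi^*$ is the only one for which $\partial C_k(x^*; \phi) / \partial x_i = 0$ whenever $i \leq k$, and it does have this property.
\end{theorem}

\begin{proof}
As $x^*_k > 0$ and $C_k$ is convex in $x_k$, the conditions with $i = k$ say that $x^*$ is an equilibrium.
By Remark~\ref{REM:by} and Theorem~\ref{TH:main}, they hold if and only if $\phi(k,k) = d_k$ for all~$k$.
Assume this and fix $k > 1$.

For $0 \leq i < k$, let $m_i$ be the expected liability of $k$ at $x^*$ given that agents $1, \dots, i$ succeed.
Then $m_{k-1} = (1 - q_k) d_k$ and, for $1 \leq i < k$,
\[
    m_{i-1} = (1 - q_i) \phi(i,k) + q_i m_i.
\]
With the others investing as in $x^*$, the cost $C_k$ equals $P_i(x^*) \big( m_i - \phi(i,k) \big) p_i(x_i)$ plus terms that do not involve~$x_i$.
As $P_i(x^*) p_i'(x^*_i) > 0$, its derivative at $x^*_i$ vanishes if and only if $\phi(i,k) = m_i$, in which case $m_{i-1} = m_i$.
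Descending from $i = k-1$, we find that all these derivatives vanish if and only if $\phi(i,k) = m_{k-1} = \phi^*(i,k)$ for all $i < k$.
\end{proof}

\subsection{Efficiency loss}

Under disruptor-pays, every agent who is likely to be reached has a large stake in a loss at the end of the chain.
Each then invests heavily, although that loss can be incurred only once.
Theorem~\ref{TH:loss} turns this into Theorem~3 of GHS, with a technology that does not depend on the bound.

\begin{theorem} \label{TH:loss}
Let all agents have the technology $p(t) = 1 - e^{-\sqrt{t}}$.
For each $B > 0$, there are $n$ and $\ell$ such that the equilibrium $\widehat x$ under $\widehat\phi$ and the equilibrium $x^*$ under $\phi^*$ satisfy $\mathbb{C}(\widehat x) > B \cdot \mathbb{C}(x^*)$.
\end{theorem}

\begin{proof}
The technology meets the assumptions of Section~\ref{SECT:model}.
Let $s = \ln(2n)$ and $\ell = (1, \dots, 1, 8ns)$.
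Then $p(s^2) = 1 - 1/(2n)$ and $p'(s^2) = 1/(4ns)$, so $b_i(4ns) = s^2$.

If all agents before $i$ invest at least $s^2$, then $P_i(\widehat x) \geq (1 - 1/(2n))^n \geq 1/2$.
As $\widehat\phi(i,i) \geq 8ns$, \eqref{EQ:nash} gives $\widehat x_i \geq b_i(4ns) = s^2$.
By induction, $\mathbb{C}(\widehat x) \geq n s^2$.
On the other hand, $\mathbb{C}(x^*) \leq \mathbb{C}(0, \dots, 0) < n(1 + 8s)$.
The ratio of the two costs exceeds $s^2 / (1 + 8s)$, which tends to infinity with~$n$.
\end{proof}

\section{Concluding remarks} \label{SECT:conclusion}

We end with two comments on the scope of Theorem~\ref{TH:main}.

\subsection{Multiple efficient profiles}

A product of concave functions need not be concave, so $\mathbb{C}$ need not be convex.
In fact, it can have a continuum of minimizers.
Let $n = 2$ and $\ell = (1/2, 2)$.
Write $z_+ = \max\{z, 0\}$ and define, for $q \in [0,1)$,
\[
    h(q) = \frac{(q - \frac12)_+^2}{1 - q}, \qquad
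    c_1(q) = 2q^2 - (q - \tfrac14)_+^2 + h(q), \qquad
    c_2(q) = q^2 + h(q).
\]
The function $h$ is convex, being a product of nonnegative, nondecreasing, convex functions.
Each $c_i$ is therefore strictly convex.
It is also continuously differentiable, has $c_i(0) = c_i'(0) = 0$, and tends to infinity as $q \to 1$.
Hence, $p_i = c_i^{-1}$ is a technology.
In terms of $q_i = p_i(x_i)$,
\begin{align*}
    \mathbb{C}(x)
    &= c_1(q_1) + c_2(q_2) + \tfrac12 (1 - q_1) + 2 (1 - q_1 q_2) \\
    &= \tfrac{39}{16} + (q_1 - q_2)^2 + (\tfrac14 - q_1)_+^2 + h(q_1) + h(q_2).
\end{align*}
The efficient profiles are thus those with $q_1 = q_2 \in [1/4, 1/2]$.
By Theorem~\ref{TH:main}, they are implemented by $\phi(1,1) = 1/2 + 2 q_2$, which ranges over $[1, 3/2]$.
So efficient solutions agree on direct liabilities only when they implement the same profile.

\subsection{Networks} \label{SUB:networks}

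The proof of Theorem~\ref{TH:main} does not need the agents to form a chain.
Let $j \prec i$ be a strict partial order, read as ``$j$ is upstream of $i$'', and number the agents so that $j \prec i$ implies $j < i$.
Agents suffer faults independently, agent $i$ with probability $1 - p_i(x_i)$, and the loss $\ell_k$ is incurred when some $j \preceq k$ has a fault.
Suppose that $i$ pays a fixed amount $\phi(i,i) \geq 0$ when she has a fault and nobody upstream does, and that the rest of her expected liability does not depend on~$x_i$.
Set
\[
    P_i(x) = \prod_{j \prec i} p_j(x_j)
    \qquad \text{and} \qquad
    D_i(x) = \sum_{k \succeq i} \ell_k \prod_{j \preceq k, \; j \not\preceq i} p_j(x_j).
\]
The two cost expressions that open the proof are unchanged, $P_i$ involves only earlier agents, and $D_i \geq \ell_i$.
The same argument therefore shows that an efficient $x^*$ is the unique equilibrium if and only if $\phi(i,i) = D_i(x^*)$ for all~$i$.
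This concerns incentives only.
We make no claim on how to balance payments when several agents disrupt at once.

\end{document}
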